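# Exact Thresholds for Sparse Recovery via $\ell_p$-minimization at Every Undersampling Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-sparse vector in $\mathbb R^n$ is to be recovered from $m$ random linear measurements by $\ell_p$-minimization, $0\le p\le1$. Wang, Xu and Tang found the strong, sectional and weak thresholds of the sparsity ratio $k/n$ in the limit $\alpha=m/n\to1$. For fixed $\alpha<1$ and $0<p<1$, only bounds were available. We prove that all three thresholds are sharp for every $\alpha\in(0,1)$ and every $p$, and we give variational formulas for them. For $p>0$, the same formulas hold for all matrices with i.i.d. standardized subgaussian entries. For Gaussian matrices with $k\to\infty$ and $k=o(n)$, we show that the transition occurs at $m\sim C(p)\,k\log(n/k)$ and compute $C(p)$ explicitly for each type of recovery. In particular, the Donoho–Tanner constant $2e$ for strong $\ell_1$ recovery cannot be lowered.

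## I. Introduction

Let $A$ be an $m\times n$ matrix with $m<n$. Given $Ax$, $\ell_p$-minimization estimates $x$ by solving
$$\min_{x'}\ \|x'\|_p^p\quad\text{s.t.}\quad Ax'=Ax,$$
where $\|x\|_p^p=\sum_i|x_i|^p$ and $|t|^0=\mathbf 1\{t\ne0\}$. The vector $x$ is *recovered* if it is the unique minimizer. There are three standard guarantees:

- *Strong* recovery covers all $k$-sparse vectors.
- *Sectional* recovery covers all vectors supported on a given set $T$ of size $k$.
- *Weak* recovery covers all vectors with support $T$ and given signs.

For Gaussian $A$ and $\alpha\to1$, Wang, Xu and Tang [1] extended the $\ell_1$ analysis of [2] to all $p$. Their strong threshold falls from $1/2$ to $0.239$ as $p$ goes from $0$ to $1$. Their sectional threshold is $1/2$, and their weak threshold is $2/3$ for $p<1$. For fixed $\alpha$ they obtained lower bounds. The best later lower bounds that we know of are Stojnic's [3], which use exponential versions of Gordon's inequality. For $p=1$ the weak threshold is known exactly, but the strong and sectional curves of [4], [5] are sufficient conditions only.

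When $k\ll n$, the number of measurements needed for strong recovery is of order $k+pk\log(n/k)$ [6], [7], with unmatched constants. For $p=1$, about $2ek\log(n/k)$ measurements suffice [5]. We have not found a matching lower bound in the literature.

This paper makes three contributions.

First, we determine the thresholds for every $\alpha$ (Theorems 1 and 2). The starting point is the free energy of the spherical perceptron. Its formula was proved recently in [8] (see also [9]) and, as reported in [11], for random activations in [10]. The zero-temperature form was predicted in [12]. We do not claim these formulas, and the Appendix proves the version we use. Two further steps are needed here. The strong condition involves order statistics, and so requires a minimax identity. The case $p=0$ requires turning approximate zeros into exact ones.

Second, for $p>0$ we show that the thresholds are the same for all subgaussian entry distributions (Theorem 3).

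Third, we find the sharp constants for $k=o(n)$ (Theorem 4). That argument is independent of the perceptron formula.

Section II sets up the null space conditions and the variational functional. Section III treats fixed $\alpha$, and Section IV treats $k=o(n)$. Section V compares $\ell_p$ with $\ell_1$, and Section VI concludes.

## II. Null Space Conditions and a Variational Functional

We write $\|\cdot\|$ for the Euclidean or operator norm and $G$ for a standard normal variable. In Sections II and III,
$$m/n\to\alpha\in(0,1),\qquad k/n\to\rho\in(0,1),\qquad \delta=1-\alpha .$$
An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-cn}$ for some $c>0$ and all large $n$.

### A. Null space conditions

Fix $T$ and signs $(\sigma_i)_{i\in T}$, and let $T^-=\{i\in T:\sigma_iw_i<0\}$. Define the margins
$$M_{\rm str}(w)=2\max_{|J|=k}\|w_J\|_p^p-\|w\|_p^p,$$
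$$M_{\rm sec}(w)=\|w_T\|_p^p-\|w_{T^c}\|_p^p,\qquad M_{\rm wk}(w)=\|w_{T^-}\|_p^p-\|w_{T^c}\|_p^p .$$

**Lemma 1** ([1, Theorems 1, 3, 4, 9]). *Let $M$ be one of these margins, with $p<1$ in the weak case. The corresponding recovery succeeds if $M(w)<0$ for every nonzero $w\in\ker A$. It fails if $M(w)>0$ for some $w\in\ker A$.*

For Gaussian $A$ we may take all $\sigma_i=1$. The space $\ker A$ then has the law of the range of a standard Gaussian $n\times d$ matrix $B$, where $d=n-m$. Let $B_i$ be its rows. W.o.p. $\|B\|\le3\sqrt n$. The variable $z$ ranges over the unit sphere of $\mathbb R^d$, whose uniform probability measure is $\omega$.

### B. The functional

Let $W$ be a Brownian motion on $[0,1]$. Each square-integrable functional of $W$ has a unique representation $X=W_1+a+\int_0^1u_t\,dW_t$, with $a\in\mathbb R$ and $u$ adapted. For $\lambda:[0,1]\to[0,\infty)$, and with $0/0=0$, set
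$$c_\lambda(X)=\frac{a^2}{2\lambda(0)}+E\int_0^1\frac{u_t^2}{2\lambda(t)}\,dt,\qquad S(\lambda)=\int_0^1\frac{dt}{2\lambda(t)},$$
$$\Phi_\lambda(f)=\sup_X\{Ef(X)-c_\lambda(X)\}.$$
Control representations of this kind are used in [12]. Let $\mathcal L$ be the set of continuous, strictly positive, concave, nonincreasing functions on $[0,1]$. For $f_1,f_0$ of at most linear growth, define
$$V_\rho(f_1,f_0)=\inf_{\lambda\in\mathcal L}\{\rho\,\Phi_\lambda(f_1)+(1-\rho)\Phi_\lambda(f_0)+\delta S(\lambda)\},\qquad V(f)=V_\rho(f,f).\tag{1}$$

**Lemma 2.**

*(a) $\Phi_\lambda(f)\ge Ef(G)$, and $\Phi_\lambda(f)$ is nondecreasing in $\lambda$. The infimum in (1) may be restricted to piecewise linear $\lambda$. The map $V_\rho$ is positively homogeneous.*

*(b) If $|f_i-g_i|\le\varepsilon(1+x^2)$ for $i=0,1$, then $|V_\rho(f_1,f_0)-V_\rho(g_1,g_0)|\le5\varepsilon$.*

*(c) If $\lambda(t)=\nu([t,1])$ for a finite measure $\nu$, then, with $v$ ranging over progressive processes,*
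$$\Phi_\lambda(f)=\sup_vE\Big[f\Big(W_1+\int v\,d\nu\Big)-\frac12\int v^2\,d\nu\Big].$$

*Proof.* (a) For the first claim take $X=W_1$. The second is clear. Piecewise linear interpolants of $\lambda$ lie below $\lambda$ and converge to it uniformly. Homogeneity follows by rescaling $\lambda$.

(b) The function $\lambda'=\lambda/(1+4\varepsilon\lambda)$ belongs to $\mathcal L$. It satisfies $S(\lambda')=S(\lambda)+2\varepsilon$ and $c_{\lambda'}(X)=c_\lambda(X)+2\varepsilon E(X-W_1)^2$. Since $X^2\le2(X-W_1)^2+2W_1^2$, we get $\Phi_{\lambda'}(g_i)\le\Phi_\lambda(f_i)+3\varepsilon$.

(c) Write $\int v\,d\nu=a+\int u\,dW$. For a square-integrable martingale $N_t=N_0+\int_0^th\,dW$,
$$E\int v^2d\nu\ge E\int(2Nv-N^2)\,d\nu=2N_0a-\lambda(0)N_0^2+E\int_0^1(2hu-\lambda h^2)\,dt .$$
The supremum of the right side is $2c_\lambda(X)$. Conversely, $v_t=a/\lambda(0)+\int_0^t(u/\lambda)\,dW$ gives equality. ∎

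Part (c) makes $\Phi_\lambda$ computable. Let $f$ be Lipschitz, and let $\lambda$ have slope $-\mu_l$ on $[t_l,t_{l+1}]$, where $0=t_0<\dots<t_r=1$. The Boué–Dupuis formula [13], applied on each interval, gives $\Phi_\lambda(f)=U_0(0)$, where
$$U_r(x)=\sup_y\Big\{f(y)-\frac{(y-x)^2}{2\lambda(1)}\Big\},\qquad U_l(x)=\frac1{\mu_l}\log Ee^{\mu_lU_{l+1}(x+\sqrt{t_{l+1}-t_l}\,G)}.\tag{2}$$
Here $U_r=f$ if $\lambda(1)=0$, and $\mu_l=0$ means a plain expectation.

### C. Maximizing over the null space

Put
$$H(z)=\sum_{i\in T}f_1(B_iz)+\sum_{i\notin T}f_0(B_iz).$$
For a probability measure $\zeta$ on $[0,1]$, put
$$\lambda_\zeta(t)=\int_t^1\zeta([0,s])\,ds=1-t-\int(s-t)_+\,\zeta(ds),$$
$$S_1(\zeta)=\frac12\int_0^1\Big(\frac1{\lambda_\zeta(t)}-\frac1{1-t}\Big)dt,\qquad\Psi(\zeta)=\rho\,\Phi_{\lambda_\zeta}(f_1)+(1-\rho)\Phi_{\lambda_\zeta}(f_0).$$
The integrand in $S_1$ is nonnegative.

**Lemma 3** ([8], [10]). *For bounded Lipschitz $f_1,f_0$,*
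$$\frac1nE\log\int e^{H}d\omega\ \longrightarrow\ \inf_\zeta\{\Psi(\zeta)+\delta S_1(\zeta)\},$$
*where $\zeta$ ranges over finitely supported probability measures on $[0,1)$. Moreover, $\Phi_{\lambda_\zeta}(f)=E\log\int e^{f}d\pi$ for a random probability measure $\pi$ on $\mathbb R$ whose law depends only on $\zeta$.*

The proof is in the Appendix.

**Lemma 4.** *Let $f_1,f_0$ be uniformly continuous and let $\varepsilon>0$. W.o.p. $|\max_zH(z)/n-V_\rho(f_1,f_0)|\le\varepsilon$.*

*Proof.* A uniformly continuous function is within $\varepsilon(1+x^2)$ of a Lipschitz function that is constant near each of $\pm\infty$. By Lemma 2(b) and $\|B\|\le3\sqrt n$, we may assume that $f_1,f_0$ have this form. Let $K$ be their Lipschitz constant. By Gaussian concentration it suffices to find the limit of $E\max H/n$.

A cap of radius $\eta\le1$ has measure at least $(\eta/3)^d$. Hence, when $\|B\|\le3\sqrt n$,
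$$0\le\frac{\max H}n-\frac1{\beta n}\log\int e^{\beta H}d\omega\le3K\eta+\frac{\log(3/\eta)}\beta .\tag{3}$$
Note that $\Phi_\lambda(\beta f)=\beta\Phi_{\beta\lambda}(f)$. By Lemma 3, $(\beta n)^{-1}E\log\int e^{\beta H}d\omega$ therefore tends to
$$V^\beta=\inf_\lambda\Big\{\rho\,\Phi_\lambda(f_1)+(1-\rho)\Phi_\lambda(f_0)+\frac\delta2\int_0^1\Big(\frac1{\lambda}-\frac1{\beta(1-t)}\Big)dt\Big\}.$$
The infimum is over piecewise linear, concave, nonincreasing $\lambda$ that equal $\beta(1-t)$ near $t=1$. It remains to show that $V^\beta\to V_\rho$.

If $\lambda\in\mathcal L$ is piecewise linear, then $\min\{\lambda,\beta(1-t)\}$ is admissible for $V^\beta$. This gives $V^\beta\le V_\rho$.

Conversely, let $\lambda$ be admissible for $V^\beta$. Put $\theta=1-1/\beta$ and $\lambda'(t)=\lambda(\theta t)/\theta$, so that $\lambda'\in\mathcal L$. Let $X'$ be a functional of the Brownian motion $W_{\theta t}/\sqrt\theta$, and set $X=\sqrt\theta X'+W_1-W_\theta$. Then $c_\lambda(X)=c_{\lambda'}(X')$ and $Ef_i(X)\ge Ef_i(X')-O(\beta^{-1/2})$. The integral term of $V^\beta$, restricted to $[0,\theta]$, equals $\delta S(\lambda')-\delta\log\beta/(2\beta)$. Thus $V^\beta\ge V_\rho-O(\beta^{-1/2})$. ∎

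## III. Recovery Thresholds for Every $\alpha\in(0,1)$

The matrix $A$ is standard Gaussian in Sections III-A and III-B.

### A. Strong recovery

For $0<p\le1$, define
$$\rho_{\rm str}(\alpha,p)=\frac12-\frac12\inf_{s>0,\ \lambda\in\mathcal L}\Big\{\Phi_\lambda\big(\big|\,s|x|^p-1\big|\big)+(1-\alpha)S(\lambda)\Big\}.\tag{4}$$

**Lemma 5.** *For every $\varepsilon>0$, w.o.p. $\max_zM_{\rm str}(Bz)/n$ is within $\varepsilon$ of*
$$\Lambda=\inf_{\tau\ge0}\big\{V\big(\big||x|^p-\tau\big|\big)-(1-2\rho)\tau\big\}.$$

*Proof.* As in Lemma 4, we may replace $|x|^p$ throughout by a bounded Lipschitz function $h\ge0$. The error is uniform in $\tau$. Write $M^h$ for the resulting margin. By concentration it suffices to prove convergence in probability.

Let $g_\tau=|h-\tau|-\tau=\max\{-h,\,h-2\tau\}$. Then $\Lambda=\inf_\tau\{V(g_\tau)+2\rho\tau\}$, and allowing $\tau<0$ does not change this infimum. For each $\tau$ we have $M^h(w)\le2k\tau+\sum_ig_\tau(w_i)$. Lemma 4 now gives the upper bound.

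For the lower bound, fix $\beta$ and let $\varphi_\tau=\log(e^{-\beta h}+e^{\beta h-2\beta\tau})$, so that $\varphi_\tau\ge\beta g_\tau$. Consider
$$Z(\tau)=\int e^{\sum_i\varphi_\tau(B_iz)}d\omega=\sum_{J\subseteq[n]}e^{-2\beta\tau|J|}\int e^{\beta\sum_{i\in J}h(B_iz)-\beta\sum_{i\notin J}h(B_iz)}d\omega .$$
By Lemma 3 and concentration, $n^{-1}\log Z(\tau)$ converges in probability to a convex function $P(\tau)$.

The first two $\tau$-derivatives of $\varphi_\tau$ are bounded. The last assertion of Lemma 3 therefore gives $\partial_\tau^2\Phi_{\lambda_\zeta}(\varphi_\tau)\le C_\beta$, uniformly in $\zeta$. So $P(\tau)-C_\beta\tau^2/2$ is an infimum of concave functions, and is concave. Since $P$ is also convex, it is differentiable.

The function $P(\tau)+2\beta\rho\tau$ tends to $+\infty$ as $\tau\to\pm\infty$. At a minimizer $\tau_*$ we have $P'(\tau_*)=-2\beta\rho$. For $\eta,t>0$, the terms of $Z(\tau_*)$ with $|J|>(\rho+\eta)n$ sum to at most $e^{-2\beta t(\rho+\eta)n}Z(\tau_*-t)$. For small $t$ this is exponentially smaller than $Z(\tau_*)$. The same holds for the terms with $|J|<(\rho-\eta)n$.

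There are at most $2^n$ remaining terms. Letting $\eta\to0$, we obtain, in probability,
$$P(\tau_*)+2\beta\rho\tau_*\le\log2+\beta\max_zM^h(Bz)/n+o(1).$$
The Lipschitz constant of $g_\tau$ is bounded independently of $\tau$. By (3) and Lemma 4, $P(\tau_*)/\beta\ge V(g_{\tau_*})-o_\beta(1)$. Letting $\beta\to\infty$ completes the proof. ∎

**Theorem 1.** *Let $0<p\le1$ and $0<\alpha<1$. W.o.p. strong recovery succeeds if $\rho<\rho_{\rm str}(\alpha,p)$, and fails if $\rho>\rho_{\rm str}(\alpha,p)$.*

*Proof.* Let $V_\tau=V(||x|^p-\tau|)$. By homogeneity, $\inf_{\tau>0}V_\tau/\tau=1-2\rho_{\rm str}$. So $\Lambda<0$ when $\rho<\rho_{\rm str}$. When $\rho>\rho_{\rm str}$,
$$V_\tau-(1-2\rho)\tau\ge\max\{2(\rho-\rho_{\rm str})\tau,\ E|G|^p-2\tau\},$$
so $\Lambda>0$. Apply Lemmas 1 and 5. ∎

### B. Sectional and weak recovery

Let $f_0(x)=-|x|^p$. Let $f_1(x)=|x|^p$ for sectional recovery, and $f_1(x)=|x|^p\mathbf 1\{x<0\}$ for weak recovery. In each case $H(z)$ is the margin of $Bz$. Define $\rho_{\rm sec}(\alpha,p)$ and $\rho_{\rm wk}(\alpha,p)$, respectively, as
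$$\sup_{\lambda\in\mathcal L}\ \frac{-\Phi_\lambda(f_0)-(1-\alpha)S(\lambda)}{\Phi_\lambda(f_1)-\Phi_\lambda(f_0)} .\tag{5}$$

**Lemma 6.** *The conclusion of Lemma 4 also holds for $f_1=\mathbf 1\{x<0\}$ and $f_0=-\mathbf 1\{x\neq0\}$.*

*Proof.* Consider the Lipschitz majorants
$$f_1^\eta=\min\{1,(1-x/\eta)_+\},\qquad f_0^\eta=-\min\{1,|x|/\eta\},$$
and let $H^\eta\ge H$ be the corresponding sum. Each $X$ can be moved by at most $2\eta$ to some $X'$ with $f_i(X')\ge f_i^\eta(X)$. For $\lambda\in\mathcal L$, the map $\sqrt{c_\lambda}$ is Lipschitz on $L^2$. Hence $\Phi_\lambda(f_i^\eta)\downarrow\Phi_\lambda(f_i)$, and so $V_\rho(f_1^\eta,f_0^\eta)\downarrow V_\rho(f_1,f_0)$. It remains to show that, for small $\varepsilon$ and then small $\eta$, w.o.p. $\max H\ge\max H^\eta-5\varepsilon n$.

Consider a set of at least $d+\varepsilon n$ rows of $B$, or of at most $d-\varepsilon n$ rows. A net of mesh $\kappa/3$ bounds by $C^n\kappa^{\varepsilon n}$ the probability that $\|B\|\le3\sqrt n$ and this submatrix has a singular value below $\kappa\sqrt n$. For small $\kappa=\kappa(\varepsilon)$, a union bound shows that w.o.p. no such submatrix has one.

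Choose $K\ge2$ with $36/(\kappa K)^2\le\varepsilon$, and then $\eta$ with $2\eta K^{\lceil1/\varepsilon\rceil}<\kappa$. Let $z$ maximize $H^\eta$, and put $w=Bz$. For some $r=\eta K^j$ with $0\le j<\lceil1/\varepsilon\rceil$, at most $\varepsilon n$ indices satisfy $r\le|w_i|<Kr$.

Since $r<\kappa$, fewer than $d+\varepsilon n$ indices satisfy $|w_i|<r$. Discard at most $2\varepsilon n+1$ of these, leaving a set $J$ with $|J|\le d-\varepsilon n$. There is a vector $y$ with $\|y\|\le2r/\kappa<1$ such that $B_i(z+y)$ equals $-r$ on $J\cap T$ and $0$ on $J\setminus T$.

Since $\|By\|\le6r\sqrt n/\kappa$, at most $\varepsilon n$ of the entries with $|w_i|\ge Kr$ lose their sign. So, apart from at most $5\varepsilon n$ indices, each term of $H(z+y)$ is at least the corresponding term of $H^\eta(z)$. Finally, $H$ is invariant under positive scaling. ∎

**Theorem 2.** *Let $0<\alpha<1$.*

*(a) For $0<p\le1$, w.o.p. sectional recovery succeeds if $\rho<\rho_{\rm sec}(\alpha,p)$, and fails if $\rho>\rho_{\rm sec}(\alpha,p)$.*

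*(b) For $0\le p<1$, the same holds for weak recovery with $\rho_{\rm wk}(\alpha,p)$.*

*Proof.* Let $\rho_\lambda$ be the ratio in (5), and let $\rho^*$ be its supremum. The expression minimized in (1) equals
$$(\rho-\rho_\lambda)\big(\Phi_\lambda(f_1)-\Phi_\lambda(f_0)\big).$$
The second factor is at least $Ef_1(G)>0$. Hence $V_\rho<0$ for $\rho<\rho^*$, and $V_\rho\ge(\rho-\rho^*)Ef_1(G)>0$ for $\rho>\rho^*$. Apply Lemmas 1, 4 and 6. ∎

The cases not covered are classical. For $p=0$, the strong and sectional thresholds are $\alpha/2$, because any $m$ columns are independent. The weak threshold for $p=1$ is that of [4].

Each of (4) and (5) is a supremum of increasing affine functions of $\alpha$. The threshold curves are therefore convex and continuous on $(0,1)$.

As a constant $\lambda$ decreases to $0$, $\Phi_\lambda(f)$ decreases to $Ef(G)$ for the functions above. As $\alpha\to1$, the strong, sectional and weak thresholds thus tend to
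$$\tfrac12-\tfrac12\inf_{s>0}E\big|s|G|^p-1\big|,\qquad\tfrac12,\qquad\tfrac23 .$$
These are the values found in [1].

### C. Other measurement matrices

Now let $A$ have i.i.d. entries from a fixed subgaussian law with mean $0$ and variance $1$. Let $\Gamma$ be a standard Gaussian matrix of the same size. W.o.p. all $m$ singular values of both matrices lie in $[c\sqrt n,C\sqrt n]$ [14].

The next lemma uses the coordinate splitting and Lindeberg exchange of Oymak and Tropp [15]. Their two-sided result assumes a convex set, and our sets are not convex.

**Lemma 7.** *For any nonempty subsets $\Omega_n$ of the unit sphere of $\mathbb R^n$, let $Q(A)=\inf_{w\in\Omega_n}\|Aw\|^2/n$. For every $\varepsilon>0$, w.o.p. $|Q(A)-Q(\Gamma)|\le\varepsilon$.*

*Proof.* Round all coordinates toward zero to multiples of $\eta/\sqrt n$. W.o.p. this changes $Q$ by $O(\eta)$. It leaves at most $e^{C_\eta n}$ points, all in the unit ball.

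Group these points by their part $u$ consisting of the coordinates larger than $K/\sqrt n$ in modulus. Such a $u$ has at most $n/K^2$ nonzero entries. So there are at most $e^{\varepsilon_Kn}$ groups, where $\varepsilon_K\to0$ as $K\to\infty$. Let $Q_u$ be the minimum over one group. By a union bound with $K$ large, it suffices to prove two claims.

*(i) $P(|Q_u-EQ_u|>\varepsilon)\le2e^{-c\varepsilon^2n}$ for $\varepsilon<1$, with $c$ independent of $K$ and $u$.*

Deleting row $A_i$ lowers $nQ_u$ by an amount in $[0,(A_iw^{(i)})^2]$, where $w^{(i)}$ is a minimizer without that row. Since $w^{(i)}$ is independent of $A_i$, the martingale differences along the rows are conditionally subexponential. Bernstein's inequality gives (i).

*(ii) $EQ_u(A)-EQ_u(\Gamma)\to0$ uniformly in $u$.*

Replace $nQ_u$ by $F=-\beta^{-1}\log\sum_we^{-\beta\|Aw\|^2}$, at a cost of at most $C_\eta n/\beta$. Let $\langle\cdot\rangle$ be the associated Gibbs average. For $j\notin\operatorname{supp}u$,
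$$|\partial^3F/\partial A_{ij}^3|\le C_\beta(K/\sqrt n)^3\langle1+|A_iw|^3\rangle .$$
The weight $e^{-\beta(A_iw)^2}$ decreases in $|A_iw|$. So the bracket can only increase if row $i$ is deleted from the Gibbs measure, and it then has bounded moments.

Replacing these entries by Gaussian ones, one at a time, therefore changes $EF$ by $O(mn\cdot n^{-3/2})=o(n)$. After the replacement, rotation invariance shows that the conditional law of $Q_u$ given $Au$ depends only on $\|Au\|$. Moreover $\sqrt{Q_u}$ is $n^{-1/2}$-Lipschitz in $Au$. Finally, $\|Au\|/\sqrt n-\sqrt\alpha\|u\|\to0$ in $L^2$, uniformly in $u$, and likewise for $\Gamma$. Letting $\beta\to\infty$ gives (ii). ∎

**Theorem 3.** *For $p>0$, Theorems 1 and 2 hold for $A$ with the same thresholds.*

*Proof.* Let $M$ be the margin, $\rho^*$ the threshold, and $N(w)=M(\sqrt n\,w)/n$. Then $|N(w)-N(w')|\le\|w-w'\|^p$. The Gaussian proofs, together with $\|B\|\le3\sqrt n$, provide a constant $t>0$ for each of the following cases.

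If $\rho>\rho^*$, then w.o.p. some unit vector in $\ker\Gamma$ has $N\ge t$. Apply Lemma 7 to $\Omega_n=\{N\ge t\}$. Some $w\in\Omega_n$ has $\|Aw\|/\sqrt n$ as small as we wish. The singular value bound makes $w$ close to $\ker A$, so its projection onto $\ker A$ has positive margin.

If $\rho<\rho^*$, then w.o.p. all unit vectors in $\ker\Gamma$ have $N\le-t$. The set $\Omega_n=\{N\ge0\}$ is then at distance bounded below from $\ker\Gamma$, so $Q(\Gamma)\ge c'>0$. By Lemma 7, $Q(A)>0$. ∎

## IV. Recovery Thresholds when $k/n\to0$

In this section $A$ is Gaussian with columns $a_j$, and $0<p\le1$. We assume
$$k\to\infty,\qquad L:=\log(n/k)\to\infty,\qquad m/(kL)\to C\in(0,\infty).$$
Put $\theta_*=2\sqrt2\,(1-p)/(2-p)$. With the convention $0^0=1$ in the constants below, define
$$D_p=\sup_{0<\theta<2\sqrt2}\frac p2\,\theta^{1-p}(2\sqrt2-\theta)=\frac p2\,\theta_*^{1-p}(2\sqrt2-\theta_*),$$
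$$C_{\rm sec}(p)=D_p^{2/(2-p)}=\frac8{(2-p)^2}\Big(\frac p2(1-p)^{1-p}\Big)^{2/(2-p)}.\tag{6}$$
Let $I(v)=(v-1-\log v)/2$, and define
$$C_{\rm str}(p)=\frac1{I(v_p)},\quad\text{where }v_p\in(0,1)\text{ solves }\ C_{\rm sec}(p)\,I(v)=v^{p/(2-p)}.\tag{7}$$
The solution is unique by monotonicity.

### A. Constructing null vectors

We first cancel a given vector by a damped greedy algorithm. A related successive scheme is used for sparse regression codes [16].

**Lemma 8.** *Let $A'$ consist of at least $n/2$ columns of $A$, and let $y$ be independent of $A'$. For every $\varepsilon>0$, with probability tending to $1$ there is $w$ with $A'w=-y$ and*
$$\|w\|_p^p\le(1+\varepsilon)\,D_p^{-1}(m/L)^{1-p/2}\big(\|y\|/\sqrt m\big)^p .$$

*Proof.* Reserve $2m$ columns. Form $m$ blocks of $N$ columns from the rest, with $\log N\sim L$. Fix $\theta\in(0,2\sqrt2)$ and put $t=\theta\sqrt L/m$. Starting from $r_0=y$, set
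$$r_j=r_{j-1}+t\|r_{j-1}\|\,a,$$
where $a$ is the column of block $j$ that minimizes $a\cdot r_{j-1}$.

The ratios $R_j=\|r_j\|^2/\|r_{j-1}\|^2$ are i.i.d. Their law is that of $1-2t\xi+t^2(\xi^2+\chi^2_{m-1})$, where $\xi$ is the maximum of $N$ standard normals. Since $E\xi\sim\sqrt{2L}$, $E\xi^4=O(L^2)$ and $L/m\to0$,
$$ER=1-(2\sqrt2\theta-\theta^2+o(1))L/m,\qquad E(R-1)^2=O(L^2/m^2).$$
Let $Y_j=R_j^{p/2}$ and $\kappa=\frac p2(2\sqrt2\theta-\theta^2)L/m$. Then $1-EY\ge(1-o(1))\kappa$ and $E(Y-1)^2=O(\kappa^2)$.

Extend $(Y_j)$ to an infinite i.i.d. sequence, and let $\Pi=\sum_{j\ge0}Y_1\cdots Y_j$. Then
$$E\Pi=\frac1{1-EY},\qquad\frac{\operatorname{Var}\Pi}{(E\Pi)^2}=\frac{\operatorname{Var}Y}{1-EY^2}=O(\kappa).$$
So the greedy coefficients cost at most $t^p\|y\|^p\Pi\le(1+o(1))\,t^p\|y\|^p/\kappa$, with probability tending to $1$. Optimizing $\theta$ gives the stated bound.

It remains to cancel $r_m$, which satisfies $E[\|r_m\|^2\mid y]\le e^{-cL}\|y\|^2$. With probability tending to $1$, the reserved columns have least singular value of order $\sqrt m$. They cancel $r_m$ at cost $O\big(m^{1-p/2}(\|r_m\|/\sqrt m)^p\big)$, which is negligible. ∎

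The next lemma uses the standard combination of a second moment bound with concentration.

**Lemma 9.** *Suppose $0<v<1$ and $CI(v)<1$. For every $\varepsilon>0$, with probability tending to $1$ some $k$ of the first $n/2$ columns have a sum of squared norm at most $(v+\varepsilon)mk$.*

*Proof.* Form $k$ groups of $N=\lfloor n/2k\rfloor$ columns. Call a choice of one column from each group *good* if its sum has squared norm at most $vmk$. Each choice is good with probability $e^{-mI(v)+o(m)}$. Let $Z$ count the good choices.

Two choices that share $qk$ columns give $q$-correlated Gaussian sums. Put $b=1/v-1$, $r=2/(1+q^2)\in[1,2]$ and $s=rb/2$. By Chernoff's bound, both choices are good with probability at most $e^{svm}[(1+s)^2-q^2s^2]^{-m/2}$. Now
$$(1+s)^2-q^2s^2=1+rb+\tfrac12r(r-1)b^2\ge(1+b)^r .$$
So this probability is at most $e^{-rmI(v)}$. Also $r\ge2-q$, because $2-(2-q)(1+q^2)=q(1-q)^2$. Therefore
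$$\frac{EZ^2}{(EZ)^2}\le e^{o(m)}\sum_j\binom kjN^{-j}e^{jmI(v)/k}\le e^{o(m)}2^k=e^{o(m)} .$$
Thus $P(Z>0)\ge e^{-o(m)}$. The least norm of a sum is $\sqrt k$-Lipschitz in $A$, so Gaussian concentration finishes the proof. ∎

### B. Excluding null vectors

**Lemma 10.** *Let $m\ge3$, let $g$ be standard Gaussian in $\mathbb R^m$, and put $D=D_p(m+p-2)^{p-1}$. For all $x\in\mathbb R^m$, $c>0$ and $u,u'\ge0$,*
$$P\Big(\|x+cg\|^p\le e^{-pu'/(m-2)}\big(\|x\|^p-Dc^pu^{1-p/2}\big)\Big)\le e^{-u-u'} .$$

*Proof.* Define $R$ by $R^p=\|x\|^p-Dc^pu^{1-p/2}$. We may assume that the right side is positive. View $x+cg$ as a Brownian motion $Y$ from $x$, observed at time $c^2$.

The event requires $Y$ to reach radius $R$ by time $c^2$, and afterwards to reach radius $Re^{-u'/(m-2)}$. Given the first stage, the second has probability at most $e^{-u'}$, because $\|y\|^{2-m}$ is harmonic. It remains to bound the probability of the first stage by $e^{-u}$, for $u>0$.

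Let $m'=m+p-2$, $\kappa_0=\sqrt2/(p\theta_*^{1-p})$ and $\kappa=\kappa_0u^{p/2}c^{-p}m'^{\,1-p}$. Put $\phi(y)=e^{-\kappa\|y\|^p}$. Writing $\|y\|=cm'/(\theta\sqrt u)$, direct differentiation gives
$$c^2\frac{\Delta\phi}{2\phi}=\frac u2\big(\kappa_0^2p^2\theta^{2-2p}-\kappa_0p\,\theta^{2-p}\big)\le u\Big(1-\frac{\theta_*}{\sqrt2}\Big)=:h .$$
The supremum over $\theta$ is at $\theta_*$, and $h\ge0$. Hence $\phi(Y_t)e^{-ht/c^2}$ is a nonnegative supermartingale.

By optional stopping, the first stage has probability at most $\exp(h-\kappa Dc^pu^{1-p/2})$. This equals $e^{-u}$, because $\kappa Dc^pu^{1-p/2}=\kappa_0D_pu=(2-\theta_*/\sqrt2)u$. ∎

**Theorem 4.** *Let $0<p\le1$. With probability tending to $1$:*

*(a) strong recovery succeeds if $C>C_{\rm str}(p)$, and fails if $C<C_{\rm str}(p)$;*

*(b) sectional and weak recovery both succeed if $C>C_{\rm sec}(p)$, and both fail if $C<C_{\rm sec}(p)$.*

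*Proof.* In case (a), let $v_C\in(0,1)$ solve $I(v_C)=1/C$. In case (b), let $v_C=1$. In both cases, $C$ is below the asserted threshold exactly when
$$v_C^{p/2}<D_p\,C^{-(1-p/2)},\tag{8}$$
and above it exactly when the reverse strict inequality holds.

*Failure.* In (b), take $x=\sigma$ on $T$. In (a), take $x$ to be the indicator of the set given by Lemma 9, with $v$ slightly above $v_C$. In both cases $\|Ax\|^2\le(v_C+\varepsilon)mk$. By Lemma 8, some $x'$ supported on other columns satisfies $Ax'=Ax$ and
$$\|x'\|_p^p\le(1+2\varepsilon)\,k\,D_p^{-1}C^{1-p/2}(v_C+\varepsilon)^{p/2}.$$
Under (8), this is less than $k=\|x\|_p^p$ for small $\varepsilon$.

*Success.* Sectional recovery implies weak recovery. So suppose that some nonzero $w\in\ker A$ has $\|w_T\|_p^p\ge\|w_{T^c}\|_p^p$. Here $T$ is fixed in (b), and is an arbitrary set of size $k$ in (a). Normalize so that $\|w_T\|^2=k$. Then $\|w_{T^c}\|_p^p\le\|w_T\|_p^p\le k$. Fix a small $\varepsilon>0$.

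*Step 1: rounding.* Since $\log n=o(m)$, we may assume $\max_j\|a_j\|^2\le2m$. Following Maurey's method, round each $w_j$ independently and without bias to an adjacent multiple $w_j'$ of $\eta$. Then $\operatorname{Var}w_j'\le\eta^{2-p}|w_j|^p$, and $E|w_j'|^p\le|w_j|^p$ by concavity. In particular, $E\|Aw'\|^2\le4\eta^{2-p}mk$. For small $\eta=\eta(\varepsilon)$, Markov's inequality yields a rounding with $\|Aw'\|^2\le\varepsilon mk$ and
$$(1-\varepsilon)k\le\|w'_T\|^2\le4k,\qquad\|w'_{T^c}\|_p^p\le(1+\varepsilon)k .\tag{9}$$

*Step 2: a union bound over initial segments.* Consider any $T$ and any grid vector $w'$ satisfying (9). List the nonzero entries of $w'_{T^c}$ as $c_1,\dots,c_J$ in order of decreasing modulus, breaking ties by index. Let $i_1,\dots,i_J$ be their positions. We have $J=O(k)$. Put
$$S_0=Aw'_T,\qquad S_j=S_{j-1}+c_ja_{i_j}.$$
Let $e^{-E_j}$ be the conditional distribution function of $\|S_j\|$ given $S_0,\dots,S_{j-1}$, evaluated at $\|S_j\|$. For fixed $T$ and $w'$, the $E_j$ are independent standard exponentials.

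Set $k_0=k$ in (a) and $k_0=0$ in (b). There are $e^{O(k)}$ choices for the values of $w'_T$. There are also $e^{O(k)}$ finite sequences of nonzero grid values with $\sum|c|^p\le2k$, because $\sum_{l\ge1}e^{-tl^p}<1/4$ for large $t$. Moreover $\log\binom nj\le jL+k$. So the data that determine $E_0,\dots,E_j$ take at most $e^{(k_0+j)L+O(k)}$ values.

Put $L'=(1+\varepsilon)L$ and $b=k_0L'+\varepsilon kL$. Chernoff's bound with parameter $1/(1+\varepsilon)$, followed by a union bound, shows that with probability tending to $1$,
$$\sum_{i=1}^j(E_i-L')\le\Delta:=b-E_0\qquad\text{for all }T,\ w'\text{ and }0\le j\le J .\tag{10}$$

*Step 3: telescoping.* Let $u_j'$ be the increment at time $j$ of the running maximum of the left side of (10). Put $u_j=E_j-u_j'$. Then
$$u_j,u_j'\ge0,\qquad\sum_ju_j'\le\Delta,\qquad\sum_{i\le j}u_i\le jL' .$$
The distribution functions are strictly increasing, so Lemma 10 gives
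$$\|S_j\|^p\ge e^{-pu_j'/(m-2)}\big(\|S_{j-1}\|^p-D|c_j|^pu_j^{1-p/2}\big).$$
Since $|c_j|$ is nonincreasing, summation by parts gives $\sum|c_j|^pu_j\le L'\sum|c_j|^p$. Iterating the last display and applying Jensen's inequality, we obtain
$$\|Aw'\|^p\ge e^{-p\Delta/(m-2)}\|S_0\|^p-(1+\varepsilon)\,k\,D\,L'^{\,1-p/2}.\tag{11}$$

*Step 4: the initial sum.* Let $v=\min\{1,\|S_0\|^2/(m\|w_T'\|^2)\}$, and let $v_b\in(0,1)$ solve $I(v_b)=b/m$. Chernoff's bound gives $E_0\ge mI(v)$, and (10) with $j=0$ gives $E_0\le b$. Hence $v\ge v_b$, and
$$ve^{-2\Delta/m}\ge ve^{2I(v)-2I(v_b)}=e^{v-v_b}v_b\ge v_b .$$
Insert this into (11), using $\Delta=O(m)$, and divide by $(mk)^{p/2}$. As $n\to\infty$ and then $\varepsilon\to0$, we have $v_b\to v_C$, and (11) becomes
$$0\ge v_C^{p/2}-D_pC^{-(1-p/2)} .$$
This is false when $C$ is above the threshold. So for small $\varepsilon$ no such $w$ exists, and Lemma 1 applies. ∎

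For $p=1$, (6) gives $C_{\rm sec}=2$, and (7) gives $v_1=1/e$ and $C_{\rm str}=2e$. Some rounded values are:

| $p$ | $0.2$ | $0.5$ | $0.8$ | $1$ |
|---|---|---|---|---|
| $C_{\rm sec}(p)$ | $0.157$ | $0.353$ | $0.706$ | $2$ |
| $C_{\rm str}(p)$ | $0.338$ | $0.966$ | $2.22$ | $5.44$ |

## V. Comparison of $\ell_p$- and $\ell_1$-minimization

**Corollary 1.** *Let $0<p\le1$, with $p<1$ in the weak case. As $\alpha\to0$,*
$$\rho_{\rm str}\sim\frac\alpha{C_{\rm str}(p)\log(1/\alpha)},\qquad\rho_{\rm sec}\sim\rho_{\rm wk}\sim\frac{\alpha}{C_{\rm sec}(p)\log(1/\alpha)} .$$

*Proof.* Suppose one of these fails along a sequence $\alpha_j\to0$. Pass to a subsequence, and choose $\rho_j$ strictly between the true and the asserted values, with $\alpha_j/(\rho_j\log(1/\rho_j))$ converging to a positive finite constant other than the asserted one. Choose $n_j$ so large that the conclusion of Theorem 1 or 2 holds with probability above $1/2$. This contradicts Theorem 4. ∎

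Since $\theta_*\le\sqrt2$, we have $D_p\le p\,2^{1-p/2}$. Hence $C_{\rm sec}(p)\le2p^{2/(2-p)}<2$ for $p<1$. This sharpens the comparison made in [1] in two ways.

First, the sectional threshold is independent of $p$ only in the limit $\alpha\to1$. As $\alpha\to0$, $\ell_p$ exceeds $\ell_1$ by the factor $2/C_{\rm sec}(p)$, which is about $5.7$ for $p=1/2$.

Second, the weak $\ell_1$ threshold is asymptotic to $\alpha/(2\log(1/\alpha))$ as $\alpha\to0$, and tends to $1$ as $\alpha\to1$ [4], [5]. So for every $0<p<1$ the ranking in weak recovery reverses. The $\ell_p$ threshold is strictly higher for small $\alpha$, and the $\ell_1$ threshold is strictly higher for $\alpha$ near $1$.

## VI. Conclusion

Formulas (4) and (5) give the exact strong, sectional and weak thresholds of $\ell_p$-minimization at every undersampling ratio. For $p>0$ they apply to all standardized subgaussian ensembles. As $\alpha\to1$ they reduce to the thresholds of [1], and as $\alpha\to0$ they are governed by the constants (6) and (7).

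For fixed $\alpha$ the formulas remain variational. Each trial function in (2) gives a lower bound, but we have not identified the optimizers. Theorem 4 is proved only for Gaussian matrices. All results concern the global minimizer, and we make no claim that it can be computed efficiently when $p<1$.

## Appendix: Proof of Lemma 3

The upper bound uses Mourrat's contact-point argument [17] with a Poisson number of rows, as in [8]. The lower bound uses the Aizenman–Sims–Starr scheme [18], with the removal of a dimension treated as the addition of a row. Write $R=z\cdot z'$ for the overlap of two Gibbs samples.

### A. Standard facts

Let $\zeta=\sum_{l=0}^rw_l\delta_{q_l}$ with $w_l>0$ and $0\le q_0<\dots<q_r<1$. Put $m_l=\sum_{j<l}w_j$. Let $(v_\gamma)$ be the Ruelle cascade in which two samples have common depth $\gamma\wedge\gamma'=l$ with probability $w_l$. We use the following facts from [19, Chapters 2–4]; see also [8, Section 2].

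**(F1)** Let $X_\gamma$ be a function of independent marks along the path to $\gamma$. Given the root marks, the mean of $\log\sum v_\gamma e^{X_\gamma}$ is computed by the recursion $X_{l-1}=m_l^{-1}\log E_le^{m_lX_l}$. Its conditional variance is bounded in terms of $\zeta$. Reweighting by $e^{X_\gamma}$ preserves the averaged law of $\gamma\wedge\gamma'$.

By (F1) and (2),
$$\Phi_{\lambda_\zeta}(f)=E\log\sum_\gamma v_\gamma E_Ge^{f(y_\gamma+\sqrt{1-q_r}\,G)},$$
where $y_\gamma$ is Gaussian with covariance $q_{\gamma\wedge\gamma'}$. This is the last assertion of Lemma 3.

In Lemma 2(c) the control may be truncated at the Lipschitz constant of $f$. So $\Phi_{\lambda_\zeta}(f)$ is Lipschitz in $\zeta$ for the Wasserstein distance.

**(F2)** Suppose that a sequence of overlap arrays asymptotically satisfies the Ghirlanda–Guerra (GG) identities, and that the law of $R$ tends to $\zeta$. Then $\zeta$ is supported on $[0,1]$. The limiting off-diagonal array is the limit of the cascade arrays of any finitely supported $\zeta_j\to\zeta$.

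Approximating the logarithm by polynomials, (F2) gives
$$E\log\big\langle e^{\sum_i\phi_i(g_i\cdot z)}\big\rangle\to\sum_i\Phi_{\lambda_\zeta}(\phi_i)\tag{12}$$
for finitely many bounded Lipschitz $\phi_i$ and fresh standard Gaussian vectors $g_i$.

To obtain GG, add to the Hamiltonian the term $s\sum_{j\ge1}2^{-j}x_jH_j(z)$. Here $s=n^{2/5}$, $x_j\in[1,2]$, and the $H_j$ are independent Gaussian fields with covariances $R^j$. This changes $E\log Z$ by $o(n)$, where $Z$ is the partition function.

In the models below, $\operatorname{Var}\log Z=O(n)$ for bounded parameters. This follows from (F1), bounded differences in the rows, and the Gaussian Poincaré inequality.

### B. Lower bound

Changing the number of rows by $\varepsilon n$ changes both sides of Lemma 3 by $O(\varepsilon)$. So we may assume that $(\rho,1-\rho,\delta)$ is proportional to an integer vector $(a_1,a_0,b)$. Grow the system from size $\eta n$ to size $n$, keeping $s$ fixed. Each step adds $a_1$ and $a_0$ rows of the two types, and $b$ dimensions.

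In one step, let $\langle\cdot\rangle$ refer to the system with the old rows and the new dimensions. For uniformly random $x$, GG holds asymptotically outside a set of measure $o(1)$ [19, Theorem 3.2]. Along a subsequence of such $x$, let $\zeta$ be the limiting overlap law. By (12), adding the rows increases $E\log Z$ by $(a_1+a_0)\Psi(\zeta)+o(1)$.

The system with the old dimensions is obtained by restricting to $g_1^\perp\cap\dots\cap g_b^\perp$. Let $\delta_0$ be the Dirac function. The measure $\prod_i\sqrt{2\pi}\,\delta_0(g_i\cdot z)\,d\omega$ is the uniform probability on that subsphere, times a factor whose expected logarithm is $o(1)$.

Write $g_i=\sqrt{1-\varepsilon}\,g_i'+\sqrt\varepsilon\,g_i''$, and apply Jensen's inequality in the $g_i''$. Removing the dimensions then changes $E\log Z$ by at most
$$E\log\big\langle e^{\sum_i\phi(g_i'\cdot z)}\big\rangle+o(1),\qquad\phi(y)=-\frac12\log\varepsilon-\frac{(1-\varepsilon)y^2}{2\varepsilon}.$$
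Replacing $\phi$ by $\max\{\phi,-K\}$ changes this by at most $E\log(1+C_\varepsilon e^{-K-\sum_i\phi(G_i)})$, again by Jensen's inequality. This tends to $0$ as $K\to\infty$, uniformly in the Gibbs measure. So the limit can be computed along finitely supported $\zeta_j\to\zeta$.

Gaussian integration in (2) gives $\Phi_{\lambda_{\zeta_j}}(\phi)=-S_1(\zeta_j^\varepsilon)$, where $\zeta_j^\varepsilon$ is the image of $\zeta_j$ under $q\mapsto(1-\varepsilon)q$. Also $\Psi(\zeta_j)\ge\Psi(\zeta_j^\varepsilon)-O(\varepsilon)$.

The increments are bounded below uniformly in $x$. Averaged over $x$, each step therefore contributes at least
$$(a_1+a_0)\Big(\inf_\zeta\{\Psi(\zeta)+\delta S_1(\zeta)\}-O(\varepsilon)\Big)-o(1).$$
Sum over the steps and let $\varepsilon,\eta\to0$.

### C. Upper bound

Fix $\zeta$ as in part A and fix $\varepsilon>0$. Put $Q_l=\sum_{j\ge l}w_jq_j$. Take Poisson numbers of rows of the two types, with means $t\rho n$ and $t(1-\rho)n$. Enlarge the state to $(z,\gamma)$, with reference weights $v_\gamma$. For $b_0,\dots,b_r\ge0$, add the term
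$$\sqrt d\,Y_\gamma\cdot z-\frac d2\sum_lb_l,$$
where $Y_\gamma$ has independent Gaussian coordinates with covariance $\sum_{l\le\gamma\wedge\gamma'}b_l$. Let $F(t,b,x)=n^{-1}E\log Z$. For $t\in[0,1]$, define
$$\Theta(t,b,x)=F-t(\Psi(\zeta)+\varepsilon)+\frac d{2n}\sum_lb_lQ_l-\sum_j2^{-j}(x_j-3/2)^2 .$$

*The bound at $t=0$.* Spherical averages of $e^{y\cdot z}$ increase with the radius. Comparison with a Gaussian integral therefore gives, for $\kappa\ge1$,
$$\int e^{\sqrt d\,y\cdot z}d\omega\le\frac{e^{\|y\|^2/2\kappa}}{P(\chi_d^2\ge\kappa d)}\le C\kappa\sqrt d\;e^{dI(\kappa)+\|y\|^2/2\kappa}.$$
Put $\lambda_l=\lambda_\zeta(q_l)$, $\kappa_0=1/\lambda_0$ and $\kappa_l=\kappa_{l-1}+m_lb_l$, and take $\kappa=\kappa_r$. By (F1), up to an error $o(1)+O(n^{-1}\log\kappa_r)$, the quantity $(2n/d)\,\Theta(0,b,x)$ is at most
$$2I(\kappa_r)+\sum_{l=1}^r\frac1{m_l}\log\frac{\kappa_l}{\kappa_{l-1}}+\frac{b_0}{\kappa_0}-\sum_{l=0}^rb_l(1-Q_l).$$
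Use $1-Q_0=\lambda_0$ and $1-Q_l=\lambda_l+m_lq_l=\lambda_{l-1}+m_lq_{l-1}$. With $m_{r+1}=1$, the last display equals
$$2S_1(\zeta)-2\sum_{l=1}^r\Big(\frac1{m_l}-\frac1{m_{l+1}}\Big)I(\kappa_l\lambda_l)\le2S_1(\zeta).$$
Apply the same bound with all $q_l$ slightly increased. It shows that $\Theta$ attains its maximum with $b$ in a bounded set independent of $n$.

*The maximum is at $t=0$.* Suppose that for infinitely many $n$ the maximum is attained with $t>0$. We first check GG at the maximizer. Since $\partial_{x_j}F=O(s^2/n)$, we have $x_j\to3/2$ for each $j$. Let $U=s2^{-j}H_j$. Maximality gives
$$nF(x_j+y)\le nF(x_j)+yE\langle U\rangle+ny^2\qquad\text{for small }|y| .$$
Hence $E\langle(U-\langle U\rangle)^2\rangle\le2n$. Convexity of $\log Z$ in $x_j$, together with the variance bound, gives
$$E|\langle U\rangle-E\langle U\rangle|=O(ny+\sqrt n/y)=O(n^{3/4})\qquad\text{for }y=n^{-1/4}.$$
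Thus $E\langle|H_j-E\langle H_j\rangle|\rangle=o(s)$, and Gaussian integration by parts yields GG.

Let $\zeta'$ be a subsequential limit of the law of $R$. By (12), $\partial_tF\to\Psi(\zeta')$. Maximality in $t$ then gives $\Psi(\zeta')\ge\Psi(\zeta)+\varepsilon$.

Maximality in $b_l$ gives $E\langle R\,\mathbf 1\{\gamma\wedge\gamma'\ge l\}\rangle\ge Q_l$. By (F1), for all $q$ and $l$,
$$E\langle(R-q)_+\rangle\ge\sum_{j\ge l}w_j(q_j-q).$$
Taking the best $l$ shows that $\lambda_{\zeta'}\le\lambda_\zeta$. By Lemma 2(a), $\Psi(\zeta')\le\Psi(\zeta)$, a contradiction.

So for large $n$ the maximum is at $t=0$. Evaluating $\Theta$ at $t=1$, $b=0$ and $x_j\equiv3/2$ gives
$$F\le\Psi(\zeta)+\varepsilon+\delta S_1(\zeta)+o(1).$$
Removing the perturbation and the Poisson randomization costs $o(1)$. ∎

## References

[1] M. Wang, W. Xu and A. Tang, "On the performance of sparse recovery via $\ell_p$-minimization ($0\le p\le1$)," arXiv:1011.5936.

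[2] C. Dwork, F. McSherry and K. Talwar, "The price of privacy and the limits of LP decoding," *STOC*, 2007.

[3] M. Stojnic, "Lifting $\ell_q$-optimization thresholds," arXiv:1306.3976; see also arXiv:1306.3774 and arXiv:1306.3770.

[4] D. Donoho, "High-dimensional centrally symmetric polytopes with neighborliness proportional to dimension," *Discrete Comput. Geom.* 35, 2006.

[5] D. Donoho and J. Tanner, "Counting faces of randomly projected polytopes when the projection radically lowers dimension," *J. Amer. Math. Soc.* 22, 2009.

[6] R. Chartrand and V. Staneva, "Restricted isometry properties and nonconvex compressive sensing," *Inverse Problems* 24, 2008.

[7] S. Foucart, A. Pajor, H. Rauhut and T. Ullrich, "The Gelfand widths of $\ell_p$-balls for $0<p\le1$," arXiv:1002.0672.

[8] OpenAI, "The free energy of the spherical random perceptron," preprint, September 2026.

[9] P. M. Aronow and P. Lopatto, "The negative spherical perceptron: capacity, isostatic jamming, and full replica symmetry breaking," preprint, 2026.

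[10] Fu and Sohn, "Parisi formula for Ising and spherical perceptrons," preprint, 2026.

[11] H.-B. Chen and J.-C. Mourrat, "On Hamilton–Jacobi equations and perceptron models," arXiv:2611.20870.

[12] A. Montanari and K. Zhou, "Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time?," arXiv:2406.02970.

[13] M. Boué and P. Dupuis, "A variational representation for certain functionals of Brownian motion," *Ann. Probab.* 26, 1998.

[14] M. Rudelson and R. Vershynin, "Smallest singular value of a random rectangular matrix," *Comm. Pure Appl. Math.* 62, 2009.

[15] S. Oymak and J. Tropp, "Universality laws for randomized dimension reduction, with applications," arXiv:1511.09433.

[16] R. Venkataramanan, T. Sarkar and S. Tatikonda, "Lossy compression via sparse linear regression: computationally efficient encoding and decoding," *IEEE Trans. Inf. Theory* 60, 2014.

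[17] J.-C. Mourrat, "Nonconvex interactions in mean-field spin glass models," *Probab. Math. Phys.* 2, 2021.

[18] M. Aizenman, R. Sims and S. Starr, "Extended variational principle for the Sherrington–Kirkpatrick spin-glass model," *Phys. Rev. B* 68, 2003.

[19] D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.
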